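\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\be}{\mathbb E}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fc}{\mathfrak c}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\MA}{\mathrm{MA}_{\mathrm{ctbl}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Bigabs}[1]{\Big\lvert #1\Big\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
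\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Closed ideals: the endpoint cases]{Closed ideals of operators
  between the classical sequence spaces: the endpoint cases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that $\cL(\ell_1,\co)$ has exactly $2^{\fc}$ closed ideals and
  that $\cL(\ell_\infty,\co)$ has at least $2^{\fc}$. These are the two
  endpoints missing from the results of Freeman, Schlumprecht and Zs\'ak
  on $\cL(\ell_p,\co)$. Our constructions cover all the remaining pairs
  of classical sequence spaces: the number of closed ideals is always
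  $2$, $3$ or at least $2^{\fc}$. They also yield $2^{\fc}$ closed ideals
  of strictly singular operators on $C[0,1]$ and on $L_1[0,1]$. Under the
  continuum hypothesis, or just Martin's axiom for countable posets,
  $\cL(\ell_\infty,\co)$ and $\cL(\ell_\infty)$ have exactly
  $2^{2^{\fc}}$ closed ideals. The tools are graphs of large girth,
  $k$-wise independent random variables and selective measures.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Calkin~\cite{calkin} and of Gohberg, Markus and
Fel'dman~\cite{gmf}, the algebras $\cL(\ell_p)$, $1\leq p<\infty$, and
$\cL(\co)$ have just one non-zero proper closed ideal. Operators from one
of these spaces to another behave very differently, although this took a
long time to emerge. A question of Pietsch~\cite[Chapter~5]{pietsch}, on
whether $\cL(\ell_p,\ell_q)$ has infinitely many closed ideals for $p<q$,
was answered in the reflexive range by Schlumprecht and
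Zs\'ak~\cite{sz}, who found continuum many. Wallis~\cite{wallis} carried
their method over to some non-reflexive pairs. Sirotkin and
Wallis~\cite{sw} obtained chains of length $\omega_1$ for others, among
them $(\ell_1,\co)$ and $(\ell_1,\ell_\infty)$.

Our starting point is the theorem of Freeman, Schlumprecht and
Zs\'ak~\cite{fsz17} that $\cL(\ell_p,\co)$ has continuum many closed
ideals for $1<p<\infty$. Write $\fc=2^{\aleph_0}$. After Johnson and
Schechtman~\cite{js} had found $2^{\fc}$ closed ideals in $\cL(L_p)$ for
$1<p\neq2<\infty$, the authors of~\cite{fsz17} showed
in~\cite{fsz20,fsz21} that each of
\begin{equation}
  \label{eq:known}
  \cL(\ell_p,\co),\quad \cL(\ell_p,\ell_\infty),\quad
  \cL(\ell_1,\ell_p),\quad \cL(\ell_p,\ell_q)\qquad(1<p<q<\infty)
\end{equation}
has exactly $2^{\fc}$ closed ideals. The endpoint $p=1$ was left open. It
is asked in~\cite{fsz17} whether $\cL(\ell_1,\co)$ has even continuum
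many closed ideals, and in~\cite[Problem~15]{fsz21} how many
$\cL(\ell_1\oplus\co)$ has; see also~\cite{cs}. We answer both questions.

\begin{mainthm}
  \label{main:l1}
  Each of $\cL(\ell_1,\co)$, $\cL(\ell_1,\ell_\infty)$ and
  $\cL(\ell_1\oplus\co)$ has exactly $2^{\fc}$ closed ideals.
\end{mainthm}

Operators defined on $\ell_\infty$ are the subject of another problem
in~\cite{fsz17}. The best earlier result we know of is that of Johnson,
Pisier and Schechtman~\cite{jps}, who constructed continuum many closed
ideals in each of $\cL(L_1[0,1])$, $\cL(C[0,1])$ and $\cL(\ell_\infty)$.
At this endpoint $2^{\fc}$ is no longer an a priori upper bound, and it
turns out that it can be exceeded. We write $\MA$ for Martin's axiom
restricted to countable posets. It is a consequence of the continuum
hypothesis.

\begin{mainthm}
  \label{main:linfty}
  Let $Y=\co$ or $Y=\ell_q$, where $2\leq q\leq\infty$.
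  \begin{enumerate}
  \item $\cL(\ell_\infty,Y)$ has at least $2^{\fc}$ closed ideals.
  \item If $\MA$ holds, then $\cL(\ell_\infty,Y)$ has exactly
    $2^{2^{\fc}}$ closed ideals.
  \end{enumerate}
\end{mainthm}

We do not know whether the hypothesis in~(ii) can be removed. None of the
other main results uses an additional axiom.

Thus $\cL(\ell_p,\co)$ has at least $2^{\fc}$ closed ideals in the full
range $1\leq p\leq\infty$. More generally, for any two classical sequence
spaces the number of closed ideals is $2$, $3$ or at least $2^{\fc}$, and
Corollary~\ref{cor:list} says which case occurs. The proof of
Theorem~\ref{main:linfty}(i) also improves the other two results
of~\cite{jps} to the largest possible cardinality.

\begin{mainthm}
  \label{main:function}
  Each of $\cL(C[0,1])$ and $\cL(L_1[0,1])$ has exactly $2^{\fc}$ closed
  ideals, and $2^{\fc}$ of these consist of strictly singular operators.
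\end{mainthm}

As reported by Nasseri~\cite{nasseri}, Acuaviva has announced that
$\cL(L_1[0,1])$ has $2^{\fc}$ closed ideals, by constructions related to
complemented subspaces of $L_1[0,1]$. For that space we therefore claim
as new only the statement about strictly singular operators.

Theorem~\ref{main:l1} is proved in Section~\ref{sec:l1}.
Section~\ref{sec:linfty} contains the proofs of
Theorems~\ref{main:linfty}(i) and~\ref{main:function}. Both sections
follow the general plan of~\cite{fsz17}, which is to build operators from
finite-dimensional blocks, none of which approximately factors through
the others. The blocks and the estimates are different.
Theorem~\ref{main:linfty}(ii) needs another kind of argument, given in
Section~\ref{sec:more}. In the last section we go through all pairs of
classical sequence spaces and state two problems.

Scalars are real. We write $\ip{x}{f}$ for the value of a functional $f$
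at a vector $x$, and $B_X$ for the closed unit ball of $X$. The upper
bounds in our theorems need no further mention: if $\abs{Y}=\fc$, then
$\cL(X,Y)$ has at most $\fc$ elements when $X$ is separable, and at most
$\fc^{\fc}=2^{\fc}$ elements when $X=\ell_\infty$.

\section{Closed ideals in $\cL(\ell_1,\co)$}
\label{sec:l1}

A \emph{closed ideal} of $\cL(X,Y)$ is a norm-closed subspace $\cJ$ such
that $ASB\in\cJ$ whenever $A\in\cL(Y)$, $S\in\cJ$ and $B\in\cL(X)$. The
set $\fH(X,Y)$ of closed ideals, which includes $\{0\}$ and $\cL(X,Y)$,
is ordered by inclusion. An operator $T\colon U\to V$ determines the
closed ideal
\[
\cJ^T(X,Y)=\overline{\operatorname{span}}
\{ATB:\,A\in\cL(V,Y),\ B\in\cL(X,U)\}\ .
\]

Let $\fI$ be the set of all families of subsets of $\bn$ that contain the
finite sets and are closed under subsets and finite unions. We call
$\fH(X,Y)$ \emph{rich} if there is a map $\varf\colon\fI\to\fH(X,Y)$ such
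that $\varf(\cA)\subset\varf(\cB)$ if and only if $\cA\subset\cB$. If
$(M_r)_{r\in\br}$ are infinite subsets of $\bn$ with finite pairwise
intersections, then distinct subfamilies generate distinct members of
$\fI$. So a rich $\fH(X,Y)$ has at least $2^{\fc}$ elements.

The following criterion is a form of an observation of Johnson and
Schechtman~\cite{js}; compare~\cite[Proposition~1]{fsz21}.

\begin{lem}
  \label{lem:criterion}
  For $M\subset\bn$ let $T_M\in\cL(U,V)$ and $S_M\in\cJ^{T_M}(X,Y)$.
  Suppose that $T_M$ factors through $T_N$ whenever $M\subset N$, and
  that for some $\delta>0$
  \begin{equation}
    \label{eq:separation}
    \dist\big(S_M,\cJ^{T_N}(X,Y)\big)\geq\delta\qquad
    \text{whenever $M\setminus N$ is infinite.}
  \end{equation}
  Then $\fH(X,Y)$ is rich, as witnessed by ideals contained in
  $\cJ^{T_\bn}(X,Y)$.
\end{lem}

\begin{proof}
  Let $\varf(\cA)$ be the closure of $\bigcup_{N\in\cA}\cJ^{T_N}(X,Y)$.
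  The union is directed, so $\varf(\cA)$ is a closed ideal, and $\varf$
  is monotone. If $M\in\cA\setminus\cB$, then $M\setminus N$ is infinite
  for every $N\in\cB$. Hence $S_M\in\varf(\cA)$ has distance at least
  $\delta$ from $\varf(\cB)$.
\end{proof}

We now describe the blocks. For a matrix $T=(t_{ij})$, let $G(T)$ be the
bipartite graph whose vertices are the rows and the columns of $T$, with
row $i$ joined to column $j$ when $t_{ij}\neq0$. For finite $T$ put
\[
\norm{T}_{\infty\to1}=\max\Big\{\sum_{i,j}t_{ij}\alpha_i\beta_j:\,
\abs{\alpha_i}\leq1,\ \abs{\beta_j}\leq1\Big\}\ .
\]

\begin{lem}
  \label{lem:matrices}
  For all integers $d,g\geq3$ there is a square matrix $T$ with entries
  in $\{0,\pm1\}$, of which $w\geq1$ are non-zero, such that $G(T)$ has
  no cycle of length at most $g$ and
  $\norm{T}_{\infty\to1}\leq 2w/\sqrt d$.
\end{lem}

\begin{proof}
  Erd\H{o}s and Sachs~\cite{es} proved that there is a finite $d$-regular
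  graph $H$ with no cycle of length at most $g$. Let $v$ be its number of
  vertices. Its adjacency matrix has $w=dv$ non-zero entries. Multiply
  these by independent uniform random signs to obtain $T$. A cycle in
  $G(T)$ gives a closed non-backtracking walk of the same length in $H$,
  and such a walk contains a cycle. Thus $G(T)$ has no cycle of length at
  most $g$.

  For fixed $\alpha,\beta\in\{\pm1\}^v$, Hoeffding's inequality shows
  that $\sum t_{ij}\alpha_i\beta_j>2v\sqrt d$ with probability at most
  $\exp(-2v)<4^{-v}$. There are $4^v$ pairs $(\alpha,\beta)$, so some
  choice of signs gives
  $\norm{T}_{\infty\to1}\leq2v\sqrt d=2w/\sqrt d$.
\end{proof}

Using the lemma, choose recursively $v_n\times v_n$ matrices
$T_n=(t^{(n)}_{ij})$ with entries in $\{0,\pm1\}$, of which $w_n\geq1$
are non-zero, such that
\begin{gather}
  \label{eq:girth}
  G(T_n)\text{ has no cycle of length at most }2(v_1+\dots+v_{n-1})\ ,\\
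  \label{eq:cut}
  (2+w_1+\dots+w_{n-1})\,\norm{T_n}_{\infty\to1}\leq w_n/n\ .
\end{gather}
As an operator $\ell_1^{v_n}\to\ell_\infty^{v_n}$, each $T_n$ has norm
one. Write $\ell_1=\big(\bigoplus_n\ell_1^{v_n}\big)_{\ell_1}$ and
$\co=\big(\bigoplus_n\ell_\infty^{v_n}\big)_{\co}$. For $M\subset\bn$,
let $T_M\colon\ell_1\to\co$ be the block diagonal operator whose $n$th
block is $T_n$ for $n\in M$ and $0$ for $n\notin M$.
Theorem~\ref{main:l1} is a special case of the next result.

\begin{thm}
  \label{thm:l1}
  Let $Q\colon X\to\ell_1$ have a bounded linear right inverse, and let
  $J\colon\co\to Y$ be an isomorphic embedding. Then the operators
  $S_M=JT_MQ$ satisfy~\eqref{eq:separation} for some $\delta>0$. In
  particular, $\fH(X,Y)$ is rich whenever $X$ contains a complemented
  copy of $\ell_1$ and $Y$ contains a copy of $\co$.
\end{thm}

Here is the idea. By convexity, a factorization of $T_m$ through the
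other blocks can be tested on $v_m$ of their rows and $v_m$ of their
columns. On so few vertices the later blocks look like a forest, and the
earlier blocks add only a few edges. The next lemma turns such a matrix
into an average of rank-one matrices, and by~\eqref{eq:cut} these hardly
correlate with $T_m$. A similar contrast between a sparse matrix and its
small submatrices was exploited in communication complexity by
Hambardzumyan, Hatami and Hatami~\cite{hhh}.

\begin{lem}
  \label{lem:forest}
  Let $F=(F_{ab})$ be a finite matrix with entries in $[-1,1]$, and
  suppose that $G(F)$ becomes a forest when at most $w$ edges are
  deleted. Then $F\in(2+w)\cC$, where $\cC$ is the convex hull of the
  matrices $(\alpha_a\beta_b)$ with $\abs{\alpha_a},\abs{\beta_b}\leq1$.
\end{lem}

\begin{proof}
  Each deleted edge accounts for a matrix with one non-zero entry, which
  lies in $\cC$. So we may assume that $w=0$. Choose a root in each
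  component of $G(F)$, and assign each edge to its endpoint farther from
  the root. No vertex receives two edges. Hence $F=F'+F''$, where $F'$
  has at most one non-zero entry in each row and $F''$ has at most one in
  each column.

  Say that row $a$ of $F'$ has the entry $\theta_a\in[-1,1]$ in column
  $b(a)$ and vanishes elsewhere. If $(\vare_b)$ are independent uniform
  random signs, then $F'_{ab}=\be\,(\theta_a\vare_{b(a)})\vare_b$. Thus
  $F'\in\cC$, and by symmetry $F''\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
  We claim that if $m\notin N$, then for all
  $x_1,\dots,x_{v_m},y_1,\dots,y_{v_m}\in B_{\ell_1}$
  \begin{equation}
    \label{eq:correlation}
    \Bigabs{\sum_{i,j=1}^{v_m}t^{(m)}_{ij}\ip{T_Nx_j}{y_i}}
    \leq\frac{w_m}{m}\ .
  \end{equation}
  The left-hand side is continuous and convex in each of the $2v_m$
  variables separately, and $B_{\ell_1}$ is the closed convex hull of the
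  signed unit vectors $\pm e_k$. It is therefore enough to consider
  $x_j=\sigma_je_{b(j)}$ and $y_i=\tau_ie_{a(i)}$, where $\sigma_j$ and
  $\tau_i$ are signs.

  Let $F$ be the submatrix of $T_N$ on the set of rows
  $\{a(i):\,i\leq v_m\}$ and the set of columns $\{b(j):\,j\leq v_m\}$.
  Then $G(F)$ has at most $2v_m$ vertices. Delete the edges coming from
  blocks $T_n$ with $n<m$; there are at most $w=w_1+\dots+w_{m-1}$ of
  them. As $m\notin N$, any remaining cycle would lie in a single
  $G(T_n)$ with $n>m$ and have length at most $2v_m$, contrary
  to~\eqref{eq:girth}. By Lemma~\ref{lem:forest}, the left-hand side
  of~\eqref{eq:correlation} is
  \[
  \Bigabs{\sum_{i,j}t^{(m)}_{ij}\tau_i\sigma_jF_{a(i),b(j)}}
  \leq(2+w)\norm{T_m}_{\infty\to1}\ ,
  \]
  and the claim follows from~\eqref{eq:cut}.

  Let $(e^{(m)}_i)_{i=1}^{v_m}$ be the unit vectors of the $m$th block of
  $\ell_1=\co^*$. By hypothesis and the Hahn--Banach theorem, there are a
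  constant $C$ and elements $\xi^{(m)}_i\in X$ and $\eta^{(m)}_i\in Y^*$
  of norm at most $C$ with $Q\xi^{(m)}_i=e^{(m)}_i=J^*\eta^{(m)}_i$ for
  all $m$ and $i$. Put
  \[
  \Phi_m(S)=\frac1{w_m}\sum_{i,j=1}^{v_m}t^{(m)}_{ij}
  \ip{S\xi^{(m)}_j}{\eta^{(m)}_i}\qquad(S\in\cL(X,Y))\ .
  \]
  Then $\norm{\Phi_m}\leq C^2$, and $\Phi_m(S_M)=1$ for $m\in M$. For
  $m\notin N$, $A\in\cL(\co,Y)$ and $B\in\cL(X,\ell_1)$,
  inequality~\eqref{eq:correlation} gives
  $\abs{\Phi_m(AT_NB)}\leq C^2\norm{A}\norm{B}/m$. If $S$ is a finite sum
  of operators of the form $AT_NB$, then letting $m\to\infty$ in
  $M\setminus N$ yields $C^2\norm{S_M-S}\geq1$.
  So~\eqref{eq:separation} holds with $\delta=C^{-2}$, and
  Lemma~\ref{lem:criterion} applies.
\end{proof}

Like the ideals of~\cite{fsz17}, ours lie inside the closed ideal of
finitely strictly singular operators. This follows from the next
proposition.

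\begin{prop}
  The operator $T=T_\bn$ is finitely strictly singular. That is, for each
  $\vare>0$, every subspace of $\ell_1$ of sufficiently large dimension
  contains a vector $x$ with $\norm{Tx}<\vare\norm{x}$.
\end{prop}

\begin{proof}
  Fix $k>(4/\vare)^2$, and then $m$ with $v_1+\dots+v_m\geq5^k$. A
  subspace of dimension at least $k+v_1+\dots+v_m$ contains a
  $k$-dimensional subspace $E$ supported on the blocks $n>m$. Suppose
  that $\norm{Tx}\geq\vare\norm{x}$ on $E$. Take a $\frac12$-net of at
  most $5^k$ points in the unit sphere of $T(E)$, and for each point a
  coordinate where its norm is attained. The projection $P$ onto these
  coordinates satisfies $\norm{PTx}\geq\frac\vare2\norm{x}$ on $E$.

  The matrix of $PT$ has at most $5^k$ non-zero rows, all in blocks
  $n>m$, so its graph is a forest by~\eqref{eq:girth}. By
  Lemma~\ref{lem:forest}, $PT$ has nuclear norm, and hence $2$-summing
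  norm, at most $2$. The identity of a $k$-dimensional space has
  $2$-summing norm $\sqrt k$ (see~\cite[Chapter~4]{djt}). Thus
  $\sqrt k\leq4/\vare$, a contradiction.
\end{proof}

\section{Closed ideals in $\cL(\ell_\infty,\co)$, $\cL(C[0,1])$ and
  $\cL(L_1[0,1])$}
\label{sec:linfty}

In this section and the next we use the following condition on a Banach
space $Y$:
\begin{equation}
  \label{eq:Y}
  \text{there are $J\in\cL(\ell_2,Y)$ and a bounded sequence
    $(\eta_i)\subset Y^*$ with $J^*\eta_i=e_i$.}
\end{equation}
It holds whenever $Y$ contains a copy of $\co$ or of $\ell_q$ for some
$2\leq q<\infty$. Indeed, let $J$ be the formal inclusion followed by the
embedding, and extend the coordinate functionals to $Y$. In particular,
\eqref{eq:Y} holds for $\ell_\infty$ and for $C[0,1]$.

\begin{thm}
  \label{thm:linfty}
  The set $\fH(X,Y)$ is rich in each of the following cases.
  \begin{enumerate}
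  \item $X$ contains a copy of $C[0,1]$, and $Y$ satisfies~\eqref{eq:Y}.
  \item $X$ contains a complemented copy of $\ell_1$, and $Y$ contains a
    complemented copy of $L_1[0,1]$.
  \end{enumerate}
  In both cases the ideals can be taken inside the closure of the
  operators that factor through $\ell_2$.
\end{thm}

As $C[0,1]$ embeds into $\ell_\infty$, this contains
Theorem~\ref{main:linfty}(i). It also gives Theorem~\ref{main:function}.
Indeed, $C[0,1]$ and $L_1[0,1]$ have the Dunford--Pettis property, so
weakly compact operators on them are strictly singular.

The ideals in~\cite{jps} come from $\Lambda(p)$-sets, one ideal for each
$p>2$. We shall instead let the exponent grow rapidly from block to
block. Each block then lives on a sample space that is small for its
number of functions, while on that scale all later blocks behave like
Rademacher functions.

Put $k_1=1$. Given $k_n$ and $u_1,\dots,u_{n-1}$, choose a power of two
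$r_n\geq2$ so large that, with $u_n=r_n^4$ and $k_{n+1}=2k_n\log_2u_n$,
\begin{equation}
  \label{eq:r}
  r_n\geq u_1+\dots+u_{n-1}\qquad\text{and}\qquad r_n\geq2n^4k_{n+1}\ .
\end{equation}
This is possible because $k_{n+1}$ is logarithmic in $r_n$.

We use the standard polynomial construction of $k$-wise independent
variables, which goes back to Joffe~\cite{joffe}. Let $\Omega_n$ be the
set of polynomials of degree less than $2k_n$ over the field
$\{a_1,\dots,a_{u_n}\}$ with $u_n$ elements, equipped with the uniform
probability. Then
\begin{equation}
  \label{eq:size}
  \abs{\Omega_n}=u_n^{2k_n}=2^{k_{n+1}}\ .
\end{equation}
Let $\chi$ be equal to $1$ on half of the field and to $-1$ on the other
half. Put $f^{(n)}_i(\omega)=\chi(\omega(a_i))$ for $\omega\in\Omega_n$
and $i\leq u_n$. By Lagrange interpolation, any $2k_n$ of these functions
are independent uniform random signs.

We regard all the $f^{(n)}_i$ as functions on the compact metrizable
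space $\Delta=\prod_n\Omega_n$ with the product probability, and we write
$L_p=L_p(\Delta)$. They form an orthonormal system. Let
$\ell_2=\big(\bigoplus_n\ell_2^{u_n}\big)_{\ell_2}$, with unit vectors
$e^{(n)}_i$. For $M\subset\bn$ define a contraction
\[
R_M\colon\ell_2\to L_1\ ,\qquad R_Me^{(n)}_i=
\begin{cases} f^{(n)}_i&\text{if }n\in M,\\ 0&\text{if }n\notin M.
\end{cases}
\]
If $M\subset N$, then $R_M$ factors through $R_N$, and
$R_M^*\colon L_\infty\to\ell_2$ factors through $R_N^*$.

Let $k=k_{m+1}$. Any $2k$ of the functions $f^{(n)}_i$ with $n>m$ are
independent. So a finite linear combination of these functions has the
same moment of order $2k$ as the corresponding Rademacher sum.
Khintchine's inequality, with the constant $(2k-1)!!\leq k^k$ for this
moment, and Fatou's lemma give
\begin{equation}
  \label{eq:khintchine}
  \norm{R_Nz}_{L_{2k}}\leq\sqrt k\,\norm{z}\qquad
  \text{if $z\in\ell_2$ vanishes on all blocks $n\in N$ with $n\leq m$.}
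\end{equation}

The next lemma takes the place of~\eqref{eq:correlation}. The estimate of
$F_2$ in its proof adapts the argument of~\cite[Lemma~2.1]{jps}. The
exponent $\frac12$ serves the same purpose as a truncation used in that
paper.

\begin{lem}
  \label{lem:small}
  Let $m\notin N$, let $A\colon L_1\to L_1(\Omega_m)$ have norm at most
  one, and let $x_1,\dots,x_{u_m}\in B_{\ell_2}$. Then the function
  \[
  F=\frac1{u_m}\sum_{i=1}^{u_m}f^{(m)}_i\cdot AR_Nx_i
  \]
  on $\Omega_m$ satisfies $\be\abs{F}^{1/2}\leq2/m$.
\end{lem}

\begin{proof}
  Write $u=u_m$, $r=r_m$, $k=k_{m+1}$ and $f_i=f^{(m)}_i$. The operator
  $\ell_2^u\to\ell_2$ given by $e_i\mapsto x_i$ has Hilbert--Schmidt norm
  at most $\sqrt u$. Hence its $(r+1)$st singular value is at most
  $\sqrt{u/r}$. Let $H\subset\ell_2$ be spanned by its first $r$ left
  singular vectors together with the blocks $\ell_2^{u_n}$, $n<m$.
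  By~\eqref{eq:r}, $\dim H\leq2r$. Write $x_i=y_i+z_i$ with $y_i\in H$
  and $z_i\perp H$. Then
  \begin{equation}
    \label{eq:bessel}
    \Bignorm{\sum_{i=1}^u\alpha_iz_i}\leq\sqrt{u/r}\,
    \Big(\sum_{i=1}^u\alpha_i^2\Big)^{1/2}\qquad
    \text{for all scalars }\alpha_i\ .
  \end{equation}
  Let $F=F_1+F_2$, where $F_1$ is formed from the $y_i$ and $F_2$ from
  the $z_i$.

  To estimate $F_1$, take an orthonormal basis $(h_j)$ of $H$ and put
  \[
  p_j=\frac1u\sum_{i=1}^u\ip{y_i}{h_j}f_i\ ,\qquad
  G=\sum_j\abs{AR_Nh_j}\ ,\qquad K=\Big(\sum_jp_j^2\Big)^{1/2}\ .
  \]
  Then $F_1=\sum_jp_j\cdot AR_Nh_j$, so $\abs{F_1}\leq GK$. We have
  $\be G\leq2r$. As the $f_i$ are orthonormal,
  $\be K^2=u^{-2}\sum_i\norm{y_i}^2\leq1/u=r^{-4}$. By the
  Cauchy--Schwarz inequality and~\eqref{eq:r},
  \[
  \be\abs{F_1}^{1/2}\leq(\be G\cdot\be K)^{1/2}\leq(2/r)^{1/2}\leq1/m\ .
  \]

  To estimate $F_2$, define for $\omega\in\Omega_m$
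  \[
  g_\omega=R_N\Big(\frac1u\sum_{i=1}^uf_i(\omega)z_i\Big)\in L_1
  \qquad\text{and}\qquad b_\omega=A^*1_{\{\omega\}}\in L_\infty\ .
  \]
  The $z_i$ vanish on the blocks $n<m$, and $m\notin N$.
  Hence~\eqref{eq:khintchine} and~\eqref{eq:bessel} give
  $\norm{g_\omega}_{L_{2k}}\leq\sqrt{k/r}$. Since
  $\norm{\sum_\omega\pm b_\omega}_\infty\leq1$ for every choice of signs,
  $\sum_\omega\abs{b_\omega}\leq1$ almost everywhere. Finally,
  $F_2(\omega)=(Ag_\omega)(\omega)$. Using~\eqref{eq:size}, we obtain
  \[
  \be\abs{F_2}=\sum_{\omega\in\Omega_m}
  \Bigabs{\int_\Delta g_\omega b_\omega}
  \leq\int_\Delta\max_\omega\abs{g_\omega}
  \leq\Big(\sum_{\omega\in\Omega_m}
  \norm{g_\omega}_{L_{2k}}^{2k}\Big)^{1/(2k)}\leq\sqrt{2k/r}\ .
  \]
  Thus $\be\abs{F_2}^{1/2}\leq(2k/r)^{1/4}\leq1/m$ by~\eqref{eq:r}. The
  lemma follows, because $t\mapsto\abs{t}^{1/2}$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linfty}]
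  We apply Lemma~\ref{lem:criterion}, with $T_M$ now standing for $R_M^*$
  in case~(i) and for $R_M$ in case~(ii). In each case we shall find
  $S_M\in\cJ^{T_M}(X,Y)$ and linear maps
  $\Phi_m\colon\cL(X,Y)\to L_1(\Omega_m)$ with
  $C=\sup_m\norm{\Phi_m}<\infty$ such that
  \begin{gather}
    \label{eq:one}
    \Phi_m(S_M)\text{ is the constant function }1\text{ for }m\in M\ ,\\
    \label{eq:zero}
    \be\abs{\Phi_m(AT_NB)}^{1/2}\to0\quad\text{as }m\to\infty,\
    m\notin N\ ,
  \end{gather}
  for all operators $A$ and $B$ for which $AT_NB$ maps $X$ to $Y$.

  This is enough. By subadditivity, \eqref{eq:zero} remains true when
  $AT_NB$ is replaced by a finite sum $S$ of such operators. Since
  $\abs{1-t}\geq1-\abs{t}^{1/2}$ for all $t\in\br$, we have
  \[
  C\norm{S_M-S}\geq\be\abs{1-\Phi_m(S)}\geq1-\be\abs{\Phi_m(S)}^{1/2}
  \qquad(m\in M)\ .
  \]
  Letting $m\to\infty$ in $M\setminus N$ gives~\eqref{eq:separation} with
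  $\delta=1/C$.

  (i) The separable space $C(\Delta)$ embeds into $C[0,1]$, so there is
  an isomorphic embedding $\iota\colon C(\Delta)\to X$. As $L_\infty$ is
  injective, there is $Q\in\cL(X,L_\infty)$ such that $Q\iota$ is the
  inclusion of $C(\Delta)$ into $L_\infty$. Let $\iota_m$ be the
  restriction of $\iota$ to $L_\infty(\Omega_m)$, viewed as the space of
  functions of the $m$th coordinate. Take $J$ and $(\eta_i)$
  from~\eqref{eq:Y}, relabelled so that $J^*\eta^{(n)}_i=e^{(n)}_i$. Put
  \[
  S_M=JR_M^*Q\ ,\qquad \Phi_m(S)=\frac1{u_m}\sum_{i=1}^{u_m}
  f^{(m)}_i\cdot\iota_m^*S^*\eta^{(m)}_i\ ,
  \]
  where $L_\infty(\Omega_m)^*$ is identified with $L_1(\Omega_m)$. The
  maps $\Phi_m$ are uniformly bounded.

  For $m\in M$ and $g\in L_\infty(\Omega_m)$ we have
  $\ip{S_M\iota_mg}{\eta^{(m)}_i}=\be\,gf^{(m)}_i$. So
  $\iota_m^*S_M^*\eta^{(m)}_i=f^{(m)}_i$, which gives~\eqref{eq:one}. If
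  $S=AR_N^*B$, then
  $\iota_m^*S^*\eta^{(m)}_i=A_mR_N(A^*\eta^{(m)}_i)$, where $A_m$ is the
  restriction of $(B\iota_m)^*$ to $L_1\subset L_\infty^*$. The operators
  $A_m$ and the vectors $A^*\eta^{(m)}_i$ are uniformly bounded, so
  Lemma~\ref{lem:small} gives~\eqref{eq:zero}.

  (ii) Compose a right invertible operator $X\to\ell_1$ with the formal
  inclusion $\ell_1\to\ell_2$. This gives $Q\in\cL(X,\ell_2)$ and a
  bounded family $(\xi^{(n)}_i)$ in $X$ with $Q\xi^{(n)}_i=e^{(n)}_i$.
  Since $L_1$ is isometric to $L_1[0,1]$, there are $J\in\cL(L_1,Y)$ and
  $P\in\cL(Y,L_1)$ such that $PJ$ is the identity. Let
  $\be_m\colon L_1\to L_1(\Omega_m)$ be the conditional expectation, and
  put
  \[
  S_M=JR_MQ\ ,\qquad \Phi_m(S)=\frac1{u_m}\sum_{i=1}^{u_m}
  f^{(m)}_i\cdot\be_mPS\xi^{(m)}_i\ .
  \]
  Uniform boundedness and~\eqref{eq:one} are immediate. To
  obtain~\eqref{eq:zero}, apply Lemma~\ref{lem:small} to fixed multiples
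  of the operators $\be_mPA$ and of the vectors $B\xi^{(m)}_i$.
\end{proof}

\section{More closed ideals in $\cL(\ell_\infty,\co)$ and
  $\cL(\ell_\infty)$}
\label{sec:more}

A family of $\fc$ operators has only $2^{\fc}$ subfamilies, so to go
further we need more generators. They will come from finitely additive
measures on $\bn$. Recall that $\MA$ is the following statement: given
fewer than $\fc$ dense subsets of a countable poset, some filter meets
them all. The main result of this section implies
Theorem~\ref{main:linfty}(ii).

\begin{thm}
  \label{thm:more}
  Assume $\MA$, and let $Y$ satisfy~\eqref{eq:Y}. Then there is a family
  of $2^{\fc}$ operators in $\cL(\ell_\infty,Y)$, none of which lies in
  the closed ideal generated by the others. Consequently, its
  $2^{2^{\fc}}$ subfamilies generate distinct closed ideals.
\end{thm}

We identify $\ell_\infty$ with $C(\beta\bn)$, and subsets of $\bn$ with
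clopen subsets of $\beta\bn$. An element of $\ell_\infty^*$ is then both
a finitely additive measure on $\bn$ and a Radon measure on $\beta\bn$.
By regularity, Borel sets can be approximated in measure by clopen sets.
In particular, positive $\mu,\sigma\in\ell_\infty^*$ are mutually
singular, written $\mu\perp\sigma$, if and only if
$\inf_{V\subset\bn}\big(\mu(V)+\sigma(\bn\setminus V)\big)=0$. We denote
by $P_\mu$ the positive contractive projection on $\ell_\infty^*$ that
takes a Radon measure to its $\mu$-absolutely continuous part. The
natural map $\ell_\infty\to L_2(\beta\bn,\mu)$ is denoted by $j_\mu$.

Let $\nu$ be a finitely additive probability on all subsets of $\bn$ that
vanishes on finite sets. We call $\nu$ \emph{selective} if for every
sequence $E_1\subset E_2\subset\cdots$ of subsets of $\bn$ there is a set
$A\subset\bn$ with
\begin{equation}
  \label{eq:selective}
  \nu(\bn\setminus A)\leq\sup_k\nu(E_k)\qquad\text{and}\qquad
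  n\notin E_m\ \text{ for all $m<n$ in $A$.}
\end{equation}
Measures analogous to selective ultrafilters were introduced by
Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and
\'Swierczy\'nska~\cite{bmms}. They obtained non-atomic examples from
$\operatorname{cov}(\cM)=\fc$, which is equivalent to $\MA$. The
definition above is a version adapted to our purpose, and we prove
everything we need about it.

Call two selective measures $\mu$ and $\nu$ \emph{related} if there is a
bijection $\pi\colon D\to D'$ between subsets of $\bn$ such that the
image of $\mu|_D$ under $\pi$ is not singular to $\nu$. One may replace
$\nu$ by $\nu|_{D'}$ here, so the relation is symmetric. Finally, define
$\rho_i\in\ell_\infty$ by letting $\rho_i(n)$ be $1$ or $-1$ according as
the $i$th binary digit of $n$ is $0$ or $1$.

Our first lemma is modelled on the classical construction of $2^{\fc}$
non-isomorphic selective ultrafilters under the continuum hypothesis.

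\begin{lem}
  \label{lem:measures}
  Assume $\MA$. There are $2^{\fc}$ pairwise unrelated selective
  measures, with respect to each of which $(\rho_i)$ is orthonormal.
\end{lem}

\begin{proof}
  Let $\Sigma_0$ be the countable algebra generated by the finite sets
  and the sets $\{\rho_i=1\}$. Asymptotic density is a finitely additive
  probability on $\Sigma_0$. It vanishes on finite sets and makes
  $(\rho_i)$ orthonormal. By a \emph{partial measure} we mean a
  non-negative finitely additive extension of it to an algebra
  $\Sigma\supset\Sigma_0$ of subsets of $\bn$.

  By the Hahn--Banach theorem, a finite non-negative finitely additive
  $\lambda$ on an algebra $\Sigma$ has a non-negative extension to the
  power set. If $A$ meets every $W\in\Sigma$ with $\lambda(W)>0$, then
  the extension can be chosen to vanish on $\bn\setminus A$. To see this,
  extend the well-defined function $W\cap A\mapsto\lambda(W)$ to the
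  power set of $A$.

  We describe one step of the construction. Let $\nu$ be a partial
  measure on $\Sigma$, where $\abs{\Sigma}<\fc$, and let $(E_k)$ be an
  increasing sequence of sets. First adjoin the $E_k$ to $\Sigma$ and
  extend $\nu$. Put
  \[
  \lambda(W)=\lim_k\nu(W\setminus E_k)\qquad(W\in\Sigma)\ .
  \]
  Then $0\leq\lambda\leq\nu$ and $(\nu-\lambda)(\bn)=\sup_k\nu(E_k)$.
  Consider the finite sequences $n_1<\dots<n_j$ with
  $n_{l+1}\notin E_{n_l}$ for $l<j$, ordered by end extension. If
  $\lambda(W)>0$, then every $W\setminus E_k$ is infinite, so the
  sequences that meet $W$ form a dense set. By $\MA$ there is a set $A$
  that meets all such $W$ and satisfies the second condition
  in~\eqref{eq:selective}. Extend $\lambda$ so that it vanishes on
  $\bn\setminus A$, take any non-negative extension of $\nu-\lambda$, and
  add the two. On the algebra $\Sigma'$ generated by $\Sigma$ and $A$,
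  this gives a partial measure extending $\nu$ for
  which~\eqref{eq:selective} holds.

  Next apply $\MA$ to the poset of finite $0$--$1$ sequences. We obtain a
  set $Z$ such that both $Z$ and $\bn\setminus Z$ meet every infinite
  member of $\Sigma'$. Our partial measure therefore has two extensions
  to the algebra generated by $\Sigma'$ and $Z$, giving $Z$ measure $0$
  and $1$, respectively. This completes the step. It has not increased
  the cardinality of the algebra.

  Enumerate all increasing sequences of subsets of $\bn$ in order type
  $\fc$. Starting from $\Sigma_0$, define partial measures $\nu_s$ for
  $s\in\{0,1\}^\alpha$, $\alpha\leq\fc$, by recursion. At limit levels
  take unions. To pass from level $\alpha$ to level $\alpha+1$, apply the
  step above to $\nu_s$ and the $\alpha$th sequence. The algebras at
  level $\alpha<\fc$ have at most $\abs{\alpha}+\aleph_0<\fc$ elements,
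  so this is possible. Every set occurs in some sequence, so the measures
  at level $\fc$ are defined on the whole power set. They form a family
  $\cM_0$ of $2^{\fc}$ pairwise singular selective measures.

  A finite measure is singular to all but countably many members of
  $\cM_0$, and there are only $\fc$ bijections between subsets of $\bn$.
  Hence each member of $\cM_0$ is related to at most $\fc$ others. A
  maximal pairwise unrelated subfamily of $\cM_0$ must therefore have
  cardinality $2^{\fc}$.
\end{proof}

The next proposition is the heart of the matter. An operator on
$\ell_\infty$ is given by a bounded sequence of measures. In the spirit
of the Kadec--Pe{\l}czy\'nski splitting lemma, we decompose this sequence
into a uniformly integrable part and an almost disjoint part. Selectivity
lets us do so on a set of large measure, rather than on a mere
subsequence. The first part contributes a compact operator. The second
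could carry $\nu$ to $\mu$ only by way of a bijection.

\begin{prop}
  \label{prop:compact}
  Let $\mu$ and $\nu$ be unrelated selective measures. Then
  $P_\mu B^*j_\nu^*$ is compact for every $B\in\cL(\ell_\infty)$.
\end{prop}

\begin{proof}
  We may assume that $\norm{B}\leq1$. Write $(Bx)(n)=\ip{x}{\psi_n}$ with
  $\psi_n\in B_{\ell_\infty^*}$. For a bounded sequence $(\theta_n)$ in
  $\ell_\infty^*$, let $\int\theta_n\,d\nu(n)$ be the functional whose
  value at $x$ is $\nu$ applied to the bounded sequence
  $(\ip{x}{\theta_n})_n$. Put
  \[
  \lambda=\mu+\int\abs{\psi_n}\,d\nu(n)+\sum_n2^{-n}\abs{\psi_n}\ .
  \]
  Then $\psi_n=g_n\lambda$ with $g_n$ in the unit ball of
  $L_1(\beta\bn,\lambda)$. For $t\geq0$ let
  \[
  \psi_n^t=g_n1_{\{\abs{g_n}>t\}}\lambda\qquad\text{and}\qquad
  \sigma_t=\int\abs{\psi_n^t}\,d\nu(n)\ .
  \]
  The $\sigma_t$ are positive and decrease with $t$, and
  $\sigma_0\leq\lambda$. As the norm is additive on positive measures,
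  $\sigma_t$ converges in norm to some $\sigma\geq0$ as $t\to\infty$.

  \smallskip\noindent\emph{Step 1: disjoint supports.}
  Fix $\vare\in(0,1)$. Choose $t\geq2\vare^{-2}$ with
  $\norm{\sigma_t-\sigma}\leq\vare^2$, and put $t_k=2^kt$. The sets
  \[
  E_k=\big\{n:\,\norm{\psi_n^t}-\norm{\psi_n^{t_k}}>\vare\big\}
  \]
  increase, and
  $\vare\nu(E_k)\leq\norm{\sigma_t}-\norm{\sigma_{t_k}}\leq\vare^2$ by
  Markov's inequality. Let $A_1$ be given by~\eqref{eq:selective}, so
  that $\nu(\bn\setminus A_1)\leq\vare$.

  Suppose that $n\in A_1$ has immediate predecessor $m$ in $A_1$. The
  Borel set $C_n=\{\abs{g_n}>t_m\}$ has
  $\lambda(C_n)\leq1/t_m\leq2^{-m-1}\vare^2$. Also
  $\abs{\psi_n^t}(\beta\bn\setminus C_n)\leq\vare$, because
  $n\notin E_m$. Approximate $C_n$ in $\lambda$-measure by a clopen set.
  Since $\abs{\psi_n}\leq2^n\lambda$, we obtain $W_n\subset\bn$ with
  \[
  \lambda(W_n)\leq2^{-m}\vare^2\qquad\text{and}\qquad
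  \abs{\psi_n^t}(\bn\setminus W_n)\leq2\vare\ .
  \]
  For all other $n$ let $W_n=\emptyset$. Distinct elements of $A_1$ have
  distinct predecessors, so $\sum_n\lambda(W_n)\leq\vare^2$.

  The sets $E'_k=\{n:\,\abs{\psi_n}(W_1\cup\dots\cup W_k)>\vare\}$ also
  increase, and
  $\vare\nu(E'_k)\leq\sigma_0(W_1\cup\dots\cup W_k)\leq\vare^2$. Let
  $A_2$ be given by~\eqref{eq:selective} for this sequence, and put
  \[
  A=(A_1\cap A_2)\setminus\{\min A_1\}\ ,\qquad
  V_n=W_n\setminus\bigcup_{l\in A,\ l<n}W_l\quad(n\in A)\ .
  \]
  The sets $V_n$ are pairwise disjoint. If $n\in A$ has immediate
  predecessor $l$ in $A$, then $n\notin E'_l$, and so
  $\abs{\psi_n}(W_n\setminus V_n)\leq\vare$. Therefore
  \begin{equation}
    \label{eq:disjoint}
    \nu(\bn\setminus A)\leq2\vare\ ,\qquad
    \sum_{n\in A}\mu(V_n)\leq\vare\ ,\qquad
    \abs{\psi_n^t}(\bn\setminus V_n)\leq3\vare\quad(n\in A)\ .
  \end{equation}

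  \smallskip\noindent\emph{Step 2: $\sigma\perp\mu$.}
  Let $E''_k$ be the union of the finitely many $V_n$ that meet
  $\{1,\dots,k\}$. Then $\mu(E''_k)\leq\vare$. Since $\mu$ is selective,
  there is a set $D_0$ with $\mu(\bn\setminus D_0)\leq\vare$ such that
  $b\notin E''_a$ for all $a<b$ in $D_0$. Thus $D_0$ meets each $V_n$ in
  at most one point. On $D=D_0\cap\bigcup_{n\in A}V_n$ define an
  injection $\pi$ by $\pi(a)=n$ for $a\in V_n$. As $\mu$ and $\nu$ are
  unrelated, there is a set $L\subset\bn$ with
  $\mu(\pi^{-1}(L))\leq\vare$ and $\nu(\bn\setminus L)\leq\vare$.

  Let $V=\bigcup_{n\in A\cap L}V_n$, the union being taken in $\bn$.
  Since $V\cap D_0=\pi^{-1}(L)$, we have $\mu(V)\leq2\vare$. On the other
  hand, \eqref{eq:disjoint} gives
  \[
  \sigma(\bn\setminus V)\leq\int\abs{\psi_n^t}(\bn\setminus V)\,d\nu(n)
  \leq3\vare+\nu\big(\bn\setminus(A\cap L)\big)\leq6\vare\ .
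  \]
  As $\vare$ was arbitrary, $\sigma\perp\mu$.

  \smallskip\noindent\emph{Step 3: compactness.}
  For $t>0$ define $B_t\in\cL(\ell_\infty)$ by
  $(B_tx)(n)=\ip{x}{\psi_n-\psi_n^t}$. Then
  $\norm{B_tx}\leq t\int\abs{x}\,d\lambda$, so $B_t$ factors through
  $L_2(\lambda)$ and is weakly compact. By dominated convergence, $j_\nu$
  maps weakly convergent sequences to norm convergent ones. Hence
  $j_\nu B_t$ is compact, and so is $P_\mu B_t^*j_\nu^*$.

  Note that $j_\nu^*h=h\nu$. For $h\in B_{\ell_\infty}$, the measure
  $(B-B_t)^*(h\nu)=\int h(n)\psi_n^t\,d\nu(n)$ lies between $-\sigma_t$
  and $\sigma_t$. By Step~2,
  \[
  \norm{P_\mu(B-B_t)^*(h\nu)}\leq\norm{P_\mu\sigma_t}
  \leq\norm{\sigma_t-\sigma}\to0\qquad\text{as }t\to\infty\ .
  \]
  It follows that $K=\{P_\mu B^*(h\nu):\,h\in B_{\ell_\infty}\}$ is
  totally bounded. Now let $h\in\ell_\infty$ have norm at most one in
  $L_2(\nu)$, and let $s>0$. Truncating $h$ at height $s$ changes $h\nu$
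  by at most $1/s$ in norm, so $P_\mu B^*(h\nu)$ is within $1/s$ of $sK$.
  Such $h$ are dense in the unit ball of $L_2(\nu)$. The image of this
  ball under $P_\mu B^*j_\nu^*$ is therefore totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
  Let $\cM_1$ be the family given by Lemma~\ref{lem:measures}, and let
  $J$ and $(\eta_i)$ be as in~\eqref{eq:Y}. For $\nu\in\cM_1$ define
  \[
  S_\nu\colon\ell_\infty\to Y\ ,\qquad
  S_\nu x=J\Big(\int x\rho_i\,d\nu\Big)_{i=1}^\infty\ .
  \]
  By Bessel's inequality, $S_\nu$ is bounded and factors through $j_\nu$.
  For $\mu\in\cM_1$ put
  \[
  \cN_\mu=\big\{S\in\cL(\ell_\infty,Y):\,P_\mu B^*S^*
  \text{ is compact for every }B\in\cL(\ell_\infty)\big\}\ .
  \]
  This is a closed subspace, and it is an ideal because
  $P_\mu B^*(ASB')^*=P_\mu(B'B)^*S^*A^*$. By
  Proposition~\ref{prop:compact}, it contains $S_\nu$ for every
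  $\nu\in\cM_1\setminus\{\mu\}$. It does not contain $S_\mu$. Indeed,
  $P_\mu S_\mu^*\eta_i=\rho_i\mu$, and for $i\neq j$
  \[
  \norm{\rho_i\mu-\rho_j\mu}=\int(1-\rho_i\rho_j)\,d\mu=1\ .
  \]
  So the family $(S_\nu)_{\nu\in\cM_1}$ has the required property.
\end{proof}

\section{Further consequences, remarks and open problems}
\label{sec:remarks}

Together with earlier results, our theorems cover every pair of classical
sequence spaces.

\begin{cor}
  \label{cor:list}
  Let $X$ and $Y$ belong to $\{\ell_p:\,1\leq p\leq\infty\}\cup\{\co\}$,
  and let $\kappa$ be the number of closed ideals of $\cL(X,Y)$.
  \begin{enumerate}
  \item $\kappa=2$ for the pairs $(\ell_p,\ell_q)$ with $q<p<\infty$,
    $(\co,\ell_q)$ with $q<\infty$, and $(\ell_\infty,\ell_q)$ with
    $q<2$.
  \item $\kappa=3$ if $X=Y\neq\ell_\infty$, and for the pair
    $(\co,\ell_\infty)$.
  \item $\kappa=2^{\fc}$ if $X=\ell_p$ with $p<\infty$, and $Y$ is $\co$
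    or $\ell_q$ with $p<q\leq\infty$.
  \item $2^{\fc}\leq\kappa\leq2^{2^{\fc}}$ if $X=\ell_\infty$, and $Y$ is
    $\co$ or $\ell_q$ with $2\leq q\leq\infty$. Under $\MA$ we have
    $\kappa=2^{2^{\fc}}$.
  \end{enumerate}
\end{cor}

\begin{proof}
  In~(i) every operator is compact. For the first two kinds of pairs this
  is Pitt's theorem. An operator $\ell_\infty\to\ell_q$ with $q\leq2$ is
  $2$-summing (see~\cite[Chapter~3]{djt}) and so factors through a
  Hilbert space; for $q<2$ Pitt's theorem applies again. A non-zero
  closed ideal contains the finite-rank operators, and these are dense in
  the compact operators because $Y$ has a basis.

  Part~(ii) is proved in~\cite{gmf} for $X=Y$, and
  in~\cite[Section~4]{fsz17} for $(\co,\ell_\infty)$. Part~(iii) combines
  the known cases~\eqref{eq:known} with Theorem~\ref{main:l1}. Part~(iv)
  is Theorem~\ref{main:linfty}.
\end{proof}

\begin{rem}
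  The copy of $C[0,1]$ in Theorem~\ref{thm:linfty}(i) need not be
  complemented. Hence $\cL(X)$ has at least $2^{\fc}$ closed ideals for
  every Banach space $X$ that contains an isomorphic copy of $C[0,1]$,
  and exactly $2^{\fc}$ if $X$ is also separable.
\end{rem}

The axiom $\MA$ was used only to construct the measures in
Lemma~\ref{lem:measures}. By Theorem~\ref{main:linfty}(ii), the upper
bound $2^{\fc}$ for $\cL(\ell_\infty)$ cannot be proved in ZFC, if ZFC is
consistent. The opposite question remains.

\begin{problem}
  Can one prove in ZFC that $\cL(\ell_\infty)$ has $2^{2^{\fc}}$ closed
  ideals?
\end{problem}

The second problem is the analogue, for the operators of
Section~\ref{sec:l1}, of a question in~\cite{fsz17}.

\begin{problem}
  Does the map $\varf\colon\fI\to\fH(\ell_1,\co)$ satisfy
  $\varf(\cA\cap\cB)=\varf(\cA)\cap\varf(\cB)$ whenever $\cA\cap\cB$
  contains an infinite set?
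\end{problem}

\begin{thebibliography}{99}

\bibitem{bmms} P.~Borodulin-Nadzieja, A.~Mart\'inez-Celis, A.~Morawski
  and J.~\'Swierczy\'nska, \emph{On the Rudin--Blass ordering of
  measures}, arXiv:2504.14678.

\bibitem{calkin} J.~W.~Calkin, \emph{Two-sided ideals and congruences in
  the ring of bounded operators in Hilbert space}, Ann. of Math. (2)
  \textbf{42} (1941), 839--873.

\bibitem{cs} H.~V.~Chu and Th.~Schlumprecht, \emph{Higher order Tsirelson
  spaces and their modified versions are isomorphic}, arXiv:2401.16491.

\bibitem{djt} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely
  summing operators}, Cambridge University Press, 1995.

\bibitem{es} P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen
  gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z.
  Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12}
  (1963), 251--257.

\bibitem{fsz17} D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak, \emph{Closed
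  ideals of operators between the classical sequence spaces}, Bull. Lond.
  Math. Soc. \textbf{49} (2017), 859--876; arXiv:1612.01153.

\bibitem{fsz20} D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak, \emph{The
  cardinality of the sublattice of closed ideals of operators between
  certain classical sequence spaces}, arXiv:2006.02421.

\bibitem{fsz21} D.~Freeman, Th.~Schlumprecht and A.~Zs\'ak, \emph{Banach
  spaces for which the space of operators has $2^{\fc}$ closed ideals},
  Forum Math. Sigma \textbf{9} (2021); arXiv:2006.15415.

\bibitem{gmf} I.~C.~Gohberg, A.~S.~Markus and I.~A.~Fel'dman,
  \emph{Normally solvable operators and ideals associated with them},
  Bul. Akad. \v{S}tiince RSS Moldoven. (1960), no.~10 (76), 51--70.

\bibitem{hhh} L.~Hambardzumyan, H.~Hatami and P.~Hatami, \emph{A
  counter-example to the probabilistic universal graph conjecture via
  randomized communication complexity}, Discrete Appl. Math. \textbf{322}
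  (2022), 117--122.

\bibitem{joffe} A.~Joffe, \emph{On a set of almost deterministic
  $k$-independent random variables}, Ann. Probab. \textbf{2} (1974),
  161--162.

\bibitem{jps} W.~B.~Johnson, G.~Pisier and G.~Schechtman, \emph{Ideals in
  $L(L_1)$}, Math. Ann. \textbf{376} (2020), 693--705; arXiv:1811.06571.

\bibitem{js} W.~B.~Johnson and G.~Schechtman, \emph{The number of closed
  ideals in $L(L_p)$}, Acta Math. \textbf{227} (2021), 103--113.

\bibitem{nasseri} A.~B.~Nasseri, \emph{Large ideals in
  $\mathcal B(L^1(0,1))$}, arXiv:2609.18348.

\bibitem{pietsch} A.~Pietsch, \emph{Operator ideals}, VEB Deutscher
  Verlag der Wissenschaften, Berlin, 1978.

\bibitem{sz} Th.~Schlumprecht and A.~Zs\'ak, \emph{The algebra of bounded
  linear operators on $\ell_p\oplus\ell_q$ has infinitely many closed
  ideals}, J. Reine Angew. Math. \textbf{735} (2018), 225--247.

\bibitem{sw} G.~Sirotkin and B.~Wallis, \emph{Sequence-singular
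  operators}, J. Math. Anal. Appl. \textbf{443} (2016), 1208--1219.

\bibitem{wallis} B.~Wallis, \emph{Closed ideals in $\cL(X)$ and
  $\cL(X^*)$ when $X$ contains certain copies of $\ell_p$ and $\co$},
  Oper. Matrices \textbf{10} (2016), 285--318.

\end{thebibliography}

\end{document}
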